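\documentclass[12pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{definition}{Definition}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}

\title{The kernel size of multiply intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A kernel of a $t$-wise $s$-intersecting family is a set within which any $t$ members still have $s$ common points. In 1987, Alon and F\"uredi gave exponential lower and upper bounds for the number $f(k,t,s)$ of points that a kernel may need when the members have size at most $k$. We determine the rate of growth. For every fixed $t\ge 3$ and $s\ge 1$,
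\[\lim_{k\to\infty} f(k,t,s)^{1/k}=\frac{t^{t/(t-1)}}{t-1}.\]
More generally, we find $\log(f(k,t,s)-s+1)$ asymptotically whenever $a=\lfloor (k-s)/(t-1)\rfloor$ tends to infinity, with no restriction on $t$ or $s$. When $a$ is fixed, we show that $f(k,t,s)-s+1$ grows polynomially in $t$, with exponent between $a-4$ and $a+1$.

As an application, we estimate the number of maximal $t$-wise $s$-intersecting $k$-uniform families.
\end{abstract}

\section{Introduction}

Let $\cF$ be a finite nonempty family of finite sets, and let $t\ge 2$ and $s\ge 1$ be integers. The \emph{rank} of $\cF$ is the size of its largest member. We call $\cF$ \emph{$t$-wise $s$-intersecting} if any $t$ of its members, not necessarily distinct, have at least $s$ common points. A \emph{kernel} of such a family is a set $Y$ satisfying
\[|F_1\cap\dots\cap F_t\cap Y|\ge s\qquad\text{for all }F_1,\dots,F_t\in\cF.\]
Let $f(k,t,s)$ be the least integer such that every $t$-wise $s$-intersecting family of rank at most $k$ has a kernel of size at most $f(k,t,s)$. We write $[n]=\{1,\dots,n\}$, and all logarithms are natural.

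In this paper, we find the exponential growth rate of $f(k,t,s)$ for all $t$ and $s$. The main point is the lower bound, which comes from large systems of partitions whose blocks cannot be recombined into a new partition. We also use our estimates to count maximal families.

\subsection{Kernels of intersecting families}

Calczy\'nska-Kar\l owicz~\cite{CK} proved in 1964 that $f(k,2,1)$ is finite. After work of Ehrenfeucht and Mycielski~\cite{EM} and of Erd\H{o}s and Lov\'asz~\cite{EL}, its order of magnitude was found by Tuza~\cite{Tuz}.

\begin{theorem}[Tuza \cite{Tuz}]\label{thm:tuza}
We have $f(k,2,1)=\Theta\left(\binom{2k}{k}\right)$.
\end{theorem}

For recent results on related problems about pairwise intersections, see Cambie, Kim, Lee, Liu and Tran~\cite{CKLLT} and Iarovikova, Kupavskii, Liu, Lobatskii and Shubin~\cite{IKLLS}.

The general function was studied by Alon and F\"uredi~\cite{AF}, who proved lower and upper bounds that are both exponential in $k$. To our knowledge, the correct base of the exponential has not been determined for any $t\ge 3$.

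If a $t$-wise $s$-intersecting family has fewer than $s$ points common to all members, then each member has at least $s+t-1$ elements; see Balogh and Linz~\cite[Lemma 1]{BL}. Hence $f(k,t,s)=s$ for $s\le k\le s+t-2$. Our main theorem covers all larger values of $k$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $t\ge 3$, $s\ge 1$ and $k\ge s+t-1$, and put $a=\left\lfloor\frac{k-s}{t-1}\right\rfloor$. Then
\[t^{-C\sqrt a}\binom{ta}{a}\le f(k,t,s)-s+1\le 15\,ta\binom{ta}{a}.\]
Furthermore, if $a\ge 4$, then
\[a^{-a}\,t^{a-4}\le f(k,t,s)-s+1\le 15\,ae^a\,t^{a+1}.\]
\end{theorem}

Since $\binom{ta}{a}\ge t^a$, the first statement gives
\[\log\big(f(k,t,s)-s+1\big)=\big(1+O(a^{-1/2})\big)\log\binom{ta}{a},\]
uniformly in $t$ and $s$. The second statement is intended for the remaining range, where $a$ is bounded. For fixed $t$, Stirling's formula turns Theorem~\ref{thm:main} into the following.

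\begin{corollary}\label{cor:rate}
Fix $t\ge 3$, and let $\gamma_t=t^{t/(t-1)}/(t-1)$. Then, for all $k>s\ge 1$,
\[f(k,t,s)-s+1=\gamma_t^{\,k-s+O(\sqrt{k-s})},\]
where the implied constant depends only on $t$. In particular, $f(k,t,s)^{1/k}\to\gamma_t$ for every fixed $s$.
\end{corollary}

For example, $3$-wise intersecting families have growth rate $\gamma_3=3\sqrt3/2=2.598\ldots$. The formula also gives $\gamma_2=4$, in agreement with Theorem~\ref{thm:tuza}.

\subsection{Induced systems of partitions}

In the construction of Erd\H{o}s and Lov\'asz~\cite{EL}, one takes all partitions of a set into two halves, and adds a new point to both halves of each partition. With three or more parts there is an obstacle: blocks from different partitions may form a further partition. The next definition excludes this.

\begin{definition}\label{def:induced}
Let $|X|=ta$. An \emph{equipartition} of $X$ is an ordered partition $(A_1,\dots,A_t)$ of $X$ into blocks of size $a$. A system of equipartitions $(A_1^v,\dots,A_t^v)$, $v\in V$, is \emph{induced} if
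\[A_1^{v_1}\cup\dots\cup A_t^{v_t}=X\quad\text{implies}\quad v_1=\dots=v_t.\]
Let $g(t,a)$ be the largest possible value of $|V|$. In particular, $g(t,0)=1$.
\end{definition}

The first blocks of an induced system are distinct, so $g(t,a)\le\binom{ta}{a}$. We show that this bound is close to the truth for all values of the parameters.

\begin{theorem}\label{thm:uniform}
There is an absolute constant $C'$ such that, for all $t\ge3$ and $a\ge 0$,
\[g(t,a)\ge t^{-C'\sqrt a}\binom{ta}{a}.\]
\end{theorem}

\begin{theorem}\label{thm:explicit}
For all $t\ge 3$ and $a\ge 3$, we have $g(t,a)\ge a^{-a}\,t^{a-3}$.
\end{theorem}

For fixed $t$, constructions of this kind are known in other settings. The case $t=3$ goes back to the work of Coppersmith and Winograd~\cite{CW} on matrix multiplication. Vrana and Christandl~\cite{VC} extended their method to every fixed $t$ in order to compute an entanglement conversion rate. Kleinberg, Sawin and Speyer~\cite{KSS} and Lov\'asz and Sauermann~\cite{LS} developed it for multicolored sum-free sets. The complements of the blocks in an induced system also form a Bollob\'as-type system in the sense of O'Neill and Verstra\"ete~\cite{OV}.

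What is new in Theorem~\ref{thm:uniform} is that $t$ may be arbitrarily large in terms of $a$. We show that the random hashing of \cite{CW,VC} can be carried out as long as $t\le e^{a/20}$. Beyond this range we use Theorem~\ref{thm:explicit}, which is proved by a different, explicit construction.

\subsection{Maximal families}

Let $M(n,k,t,s)$ be the number of inclusion-maximal $t$-wise $s$-intersecting subfamilies of $\binom{[n]}{k}$. Nagy and Patk\'os~\cite{NP} proved that $M(n,k,2,1)=n^{\Theta\left(\binom{2k}{k}\right)}$ for fixed $k$ and $n\to\infty$. We obtain a counterpart for $t\ge3$.

\begin{theorem}\label{thm:count}
Fix $t\ge 3$. If $k\ge s+t-1$ and $n$ is sufficiently large in terms of $k$, then
\[\frac{\log M(n,k,t,s)}{\log n}=s-1+\gamma_t^{\,k-s+O(\sqrt{k-s})},\]
where the implied constant depends only on $t$.
\end{theorem}

\subsection{Organization of the paper}

In Section~\ref{sec:main} we deduce Theorem~\ref{thm:main} from the two results on induced systems. Those results, Theorems~\ref{thm:explicit} and~\ref{thm:uniform}, are proved in Sections~\ref{sec:explicit} and~\ref{sec:uniform}. Section~\ref{sec:count} contains the proof of Theorem~\ref{thm:count}.

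\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We first turn an induced system into a family that has no small kernel. To tell the $t$ kinds of blocks apart, we attach to them the $(t-1)$-subsets of a $t$-set, as in the example of Brace and Daykin~\cite{BD}.

\begin{lemma}\label{lem:lower}
Let $a\ge1$. There is a $t$-wise $s$-intersecting family of sets of size $s+(t-1)a$, together with a set $Q$ of size $s-1+g(t,a-1)$, such that every point of $Q$ lies in an $s$-element intersection of $t$ distinct members. In particular, every kernel of this family contains $Q$.
\end{lemma}

\begin{proof}
Take an induced system $(A_1^v,\dots,A_t^v)$, $v\in V$, on a set $X$ of size $t(a-1)$, with $|V|=g(t,a-1)$. Let $Z=\{z_1,\dots,z_t\}$, let $|K|=s-1$, and assume that $X$, $V$, $Z$ and $K$ are pairwise disjoint. For $i\in[t]$ and $v\in V$, put
\[F_i^v=K\cup(Z\setminus\{z_i\})\cup(X\setminus A_i^v)\cup\{v\}.\]
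This set has $(s-1)+(t-1)+(t-1)(a-1)+1=s+(t-1)a$ elements.

Any $t$ of these sets contain $K$, and we must find one more common point. If some $i\in[t]$ does not occur as a subscript, then $z_i$ is such a point. Otherwise the sets are $F_1^{v_1},\dots,F_t^{v_t}$. If $v_1,\dots,v_t$ are not all equal, then some point of $X$ lies in none of the blocks $A_i^{v_i}$, and hence in all $t$ sets. In the remaining case,
\[F_1^v\cap\dots\cap F_t^v=K\cup\{v\}.\]
Thus the family is $t$-wise $s$-intersecting, and we may take $Q=K\cup V$.
\end{proof}

The upper bound uses the set-pair method, which is the standard tool for such problems (see \cite{AF,Tuz}). We include the argument because we need a bound that is uniform in $t$ and $s$. It relies on the threshold version of Bollob\'as's inequality~\cite{Bol}.

\begin{theorem}[F\"uredi \cite{Fur}]\label{thm:furedi}
Let $p\ge c$ and $k\ge c\ge0$. Let $T_1,\dots,T_m$ be sets of size at most $p$, and let $G_1,\dots,G_m$ be sets of size at most $k$. Suppose that $|T_i\cap G_i|\le c$ for all $i$, and $|T_i\cap G_j|>c$ for all $i\neq j$. Then
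\[m\le\binom{p+k-2c}{p-c}.\]
\end{theorem}

\begin{lemma}\label{lem:upper}
With $a=\lfloor (k-s)/(t-1)\rfloor$, we have
\[f(k,t,s)\le s+(k-s)\binom{k-s+a+1}{a}.\]
\end{lemma}

\begin{proof}
Let $\cF$ be $t$-wise $s$-intersecting of rank at most $k$, and let $Y$ be an inclusion-minimal kernel. Replacing each member by its intersection with $Y$, we may assume that all members are subsets of $Y$.

Say that $F$ \emph{rejects} a set $T\subseteq Y$ if $|T|\le s+a-1$ and $|T\cap F|\le s-1$. Let $\cG=\{G_1,\dots,G_m\}$ be a minimal subfamily of $\cF$ such that every set rejected by a member of $\cF$ is rejected by a member of $\cG$. The empty set is rejected, so $m\ge1$. By minimality, for each $i$ there is a set $T_i$ that is rejected by $G_i$ and by no other member of $\cG$. Theorem~\ref{thm:furedi}, with $p=s+a-1$ and $c=s-1$, gives
\[m\le\binom{k-s+a+1}{a}.\]

We claim that every $y\in Y$ lies in a member of $\cG$. As $Y\setminus\{y\}$ is not a kernel, there are $F_1,\dots,F_t\in\cF$ whose intersection $I$ has exactly $s$ elements and contains $y$. Put $I_i=\bigcap_{j\ne i}F_j$. The sets $I_2\setminus I,\dots,I_t\setminus I$ are pairwise disjoint subsets of $F_1\setminus I$, so $|I_i|\le s+a$ for some $i$. For this $i$, the set $I_i\setminus\{y\}$ is rejected by $F_i$, and therefore by some $G\in\cG$. But $I_i\cap G$ is an intersection of $t$ members of $\cF$, so it has at least $s$ elements. Hence $y\in G$.

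Finally, each $G_j$ has at least $s$ points in $G_1$. It follows that
\[|Y|\le k+(m-1)(k-s)=s+m(k-s).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For every integer $b\ge1$,
\begin{equation}\label{eqn:binom}
\binom{t(b+1)}{b}\Big/\binom{tb}{b}=\prod_{i=0}^{b-1}\left(1+\frac{t}{tb-i}\right)\le\left(1+\frac{t}{(t-1)b}\right)^b\le e^2,
\end{equation}
and the ratio is $1$ for $b=0$. The definition of $a$ gives $k-s+1\le(t-1)(a+1)\le 2ta$ and $k-s+a+1\le t(a+1)$. By Lemma~\ref{lem:upper} and \eqref{eqn:binom},
\[f(k,t,s)-s+1\le (k-s+1)\binom{t(a+1)}{a}\le 2e^2\,ta\binom{ta}{a}.\]
Since $2e^2<15$ and $\binom{ta}{a}\le(et)^a$, both upper bounds follow.

In the other direction, Lemma~\ref{lem:lower} gives $f(k,t,s)-s+1\ge g(t,a-1)$. By \eqref{eqn:binom} with $b=a-1$,
\[\binom{ta}{a}=t\binom{ta-1}{a-1}\le e^2t\binom{t(a-1)}{a-1}\le t^3\binom{t(a-1)}{a-1}.\]
Theorem~\ref{thm:uniform} now yields
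\begin{equation}\label{eqn:glower}
g(t,a-1)\ge t^{-(C'+3)\sqrt a}\binom{ta}{a}.
\end{equation}
For $a\ge4$, Theorem~\ref{thm:explicit} yields $g(t,a-1)\ge a^{-a}t^{a-4}$. These are the two lower bounds.
\end{proof}

Corollary~\ref{cor:rate} does not determine the subexponential factor. For $t=2$ this factor is of order $k^{-1/2}$, by Theorem~\ref{thm:tuza}.

\begin{question}
For fixed $t\ge3$, does $f(k,t,1)/\gamma_t^k$ tend to zero faster than every negative power of $k$?
\end{question}

\section{Proof of Theorem \ref{thm:explicit}}\label{sec:explicit}

We assign an equipartition to each integer vector in a box. The assignment has the property that blocks belonging to $t$ vectors can form a partition only if the last vector is the average of the others. Following Behrend~\cite{Beh}, we then keep only the vectors on one sphere.

\begin{lemma}\label{lem:sphere}
For all integers $D,m\ge1$, there is a set $V\subseteq\{0,\dots,D-1\}^m$ of size at least $D^{m-2}/m$ with the following property. If $x^1,\dots,x^u,y\in V$ and $x^1+\dots+x^u=uy$, then $x^1=\dots=x^u=y$.
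\end{lemma}

\begin{proof}
The squared Euclidean norm takes at most $m(D-1)^2+1\le mD^2$ values on the box. Let $V$ be its largest level set. For vectors as in the statement,
\[\sum_{i}\|x^i-y\|^2=\sum_i\|x^i\|^2-u\|y\|^2=0.\qedhere\]
\end{proof}

The ground set will consist mainly of cycles and paths. On a cycle, the average displacement of the blocks equals the number of blocks that wrap around. This is the identity behind the averaging theorem for juggling sequences~\cite{BEGW}. A short path then forces this number to agree with the vector of the last block.

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
Put $u=t-1$, $m=a-1$ and $R=\lfloor u/m\rfloor$. In this proof the blocks are indexed by $0,\dots,u$, and the coordinates of vectors by $0,\dots,m-1$. The ground set $X$ consists of
\begin{itemize}
\item the cycle points $c(r,j)$, for $0\le r<m$ and $0\le j<u$;
\item the path points $p(r,j)$, for $0\le r<m$ and $0\le j\le R$;
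\item the spare points $d_i$, for $mR\le i\le u$.
\end{itemize}
Thus $|X|=mu+m(R+1)+(u-mR+1)=(m+1)(u+1)=ta$.

For $0\le i<u$, let $\pi_r(i)\in\{0,\dots,u-1\}$ be the residue of $i-rR$ modulo $u$. Each $\pi_r$ is a permutation. Since $mR\le u$, we have $\pi_r(i)<R$ exactly when $rR\le i<(r+1)R$. For $x\in\{0,\dots,R\}^m$, define
\[\varepsilon_r(i,x)=\begin{cases}1&\text{if }x_r>\pi_r(i),\\0&\text{otherwise.}\end{cases}\]
Note that $\varepsilon_r(i,x)=0$ whenever $\pi_r(i)\ge R$, and that $\pi_r(i)-x_r+u\varepsilon_r(i,x)$ is the residue of $\pi_r(i)-x_r$ modulo $u$.

For $0\le i<u$, the block $A_i^x$ contains the $m$ cycle points
\[c\big(r,\ \pi_r(i)-x_r+u\varepsilon_r(i,x)\big),\qquad 0\le r<m,\]
and one further point. If $i\ge mR$, the further point is $d_i$. If $i<mR$, it is
\[p\big(r,\ \pi_r(i)+1-\varepsilon_r(i,x)\big),\]
where $r$ is the unique index with $\pi_r(i)<R$. The last block is
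\[A_u^x=\{p(r,x_r):0\le r<m\}\cup\{d_u\}.\]

All blocks have size $a$, and for each $x$ they partition $X$. Indeed, on cycle $r$ the first $u$ blocks take distinct residues. On path $r$, the blocks with $\pi_r(i)<x_r$ take the positions $0,\dots,x_r-1$, the last block takes position $x_r$, and the blocks with $x_r\le\pi_r(i)<R$ take the positions $x_r+1,\dots,R$.

Now suppose that $A_0^{x^0},\dots,A_{u-1}^{x^{u-1}},A_u^y$ cover $X$. Then they cover each point exactly once. Fix $r$, and put $W=\sum_{i=0}^{u-1}\varepsilon_r(i,x^i)$. Adding the positions taken on path $r$, we get
\[y_r+\sum_{j=0}^{R-1}(j+1)-W=\sum_{j=0}^{R}j,\]
so $W=y_r$. Adding the positions taken on cycle $r$, we get
\[\sum_{i=0}^{u-1}\big(\pi_r(i)-x^i_r\big)+uW=\sum_{j=0}^{u-1}j,\]
so $\sum_i x^i_r=uW=uy_r$. This holds for every $r$, and hence $x^0+\dots+x^{u-1}=uy$.

Let $V$ be given by Lemma~\ref{lem:sphere} with $D=R+1$. The equipartitions indexed by $V$ form an induced system. Since $R+1\ge t/m$ and $m\ge2$, its size is at least
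\[\frac1m\left(\frac tm\right)^{m-2}\ge a^{-a}\,t^{a-3}.\qedhere\]
\end{proof}

\begin{question}
For fixed $a\ge3$, what is the order of magnitude of $g(t,a)$ as $t\to\infty$?
\end{question}

\section{Proof of Theorem \ref{thm:uniform}}\label{sec:uniform}

All implied constants in this section are absolute. Put $u=t-1$, and let
\[N_j=\frac{(ja)!}{(a!)^j}=\prod_{i=2}^j\binom{ia}{a}\]
be the number of ordered partitions of a $ja$-set into $j$ blocks of size $a$.

We use the hash functions of \cite{CW,VC}. The modulus must be chosen with some care, because increasing it by a constant factor costs a factor exponential in $t$. The following estimate makes a precise choice possible.

\begin{lemma}\label{lem:convex}
Let $2\le j\le u-1$, and put $d=\min\{j-1,u-j\}$. Then
\[N_j\le e^{-ad/6}\,N_u^{(j-1)/(u-1)}.\]
\end{lemma}

\begin{proof}
Write $\binom{ia}{a}=i^ab_i$, where $b_i=\frac1{a!}\prod_{\ell=0}^{a-1}(a-\ell/i)$. The sequence $b_i$ is nondecreasing, so the geometric mean of $b_2,\dots,b_j$ is at most that of $b_2,\dots,b_u$. Therefore
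\[N_j\le e^{-a\varphi(j)}N_u^{(j-1)/(u-1)},\qquad\text{where}\quad\varphi(i)=\frac{i-1}{u-1}\log u!-\log i!.\]
We have $\varphi(1)=\varphi(u)=0$, and for $2\le i\le u-1$,
\[\varphi(i+1)-2\varphi(i)+\varphi(i-1)=-\log\left(1+\frac1i\right)\le-\frac1{i+1}\le-\frac1u.\]
Thus $\varphi(i)-(i-1)(u-i)/(2u)$ is a concave sequence on $[u]$ that vanishes at both ends, and so it is nonnegative. As $u\ge3$, we obtain
\[\varphi(j)\ge\frac{(j-1)(u-j)}{2u}\ge\frac{d(u-1)}{4u}\ge\frac d6.\qedhere\]
\end{proof}

For the next two lemmas, assume that
\begin{equation}\label{eqn:range}
a\ge50\qquad\text{and}\qquad 3\le t\le e^{a/20}.
\end{equation}
Define
\[q_0=(4tN_u)^{1/(u-1)}\qquad\text{and}\qquad q=\lceil q_0\rceil.\]
We do not need $q$ to be prime. From $N_u\ge(u!)^a\ge u^{ua/2}$ we get $q_0\ge u^{a/2}\ge t^{a/4}$. From $N_u^{1/(u-1)}\le\binom{ua}{a}\le t^{2a}$ we get $q\le 5t^{2a+1}\le t^{3a}$. Finally, $q_0\ge u$ gives $(1+1/q_0)^{u-1}\le e$. To summarize,
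\begin{equation}\label{eqn:q}
t^{a/4}\le q\le t^{3a}\qquad\text{and}\qquad 4tN_u\le q^{u-1}\le 4etN_u.
\end{equation}

\begin{lemma}\label{lem:behrend}
There is a set $S$ of integers in $[0,q/t)$, of size at least $q\,t^{-O(\sqrt a)}$, in which $\sigma_1+\dots+\sigma_u=u\sigma$ holds only when $\sigma_1=\dots=\sigma_u=\sigma$.
\end{lemma}

\begin{proof}
Put $m=\lfloor\sqrt a\rfloor$ and $D=\lfloor q^{1/m}/t\rfloor$. By \eqref{eqn:q} we have $D\ge1$, and hence $D\ge q^{1/m}/(2t)$. Take $V$ from Lemma~\ref{lem:sphere}, and let $S$ consist of the integers whose digit vectors in base $tD$ lie in $V$. Each of them is at most
\[(D-1)\frac{(tD)^m-1}{tD-1}<\frac{(tD)^m}{t}\le\frac qt.\]
No carries occur when $u$ of them are added, so the required property follows from that of $V$. Using $q\le t^{3a}$, we have
\[|S|\ge\frac{D^{m}}{mD^2}\ge\frac{q}{m(2t)^mq^{2/m}}\ge q\,t^{-O(\sqrt a)}.\qedhere\]
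\end{proof}

Let $|X|=ta$. Give the points $x\in X$ independent uniformly random weights $w(x)\in\Z_q$, and write $w(A)=\sum_{x\in A}w(x)$. Call an equipartition $\mathbf A=(A_1,\dots,A_t)$ \emph{isolated} if there is no equipartition $\mathbf B\ne\mathbf A$ such that
\[w(B_i)=w(A_i)\ \text{ for all }i\in[t],\qquad\text{and}\qquad B_i=A_i\ \text{ for some }i\in[t].\]

\begin{lemma}\label{lem:isolated}
Every equipartition is isolated with probability at least $1/2$.
\end{lemma}

\begin{proof}
Suppose that $\mathbf B$ shows that $\mathbf A$ is not isolated. Join distinct $i,i'\in[t]$ by an edge if $A_i\cap B_{i'}$ or $A_{i'}\cap B_i$ is nonempty. This graph has an edge, since $\mathbf B\ne\mathbf A$. It also has a vertex of degree zero, since $B_i=A_i$ for some $i$. So it has a component $J$ with $2\le|J|\le u$. The sets $B_i$, $i\in J$, form an ordered partition of $\bigcup_{i\in J}A_i$ whose graph is connected.

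Fix a set $J$ of size $j$, and fix one of the at most $N_j$ ordered partitions $(B_i)_{i\in J}$ of this kind. We bound the probability that $w(B_i)=w(A_i)$ for all $i\in J$. Choose a spanning tree on $J$, and for each tree edge $ii'$ choose a point of $(A_i\cap B_{i'})\cup(A_{i'}\cap B_i)$. These $j-1$ points are distinct. Condition on the weights of all other points. The unknowns in the equation $w(B_i)-w(A_i)=0$ are then the weights of the points chosen for the tree edges at $i$, each with coefficient $\pm1$. Removing leaves one at a time shows that the equations have at most one solution. Hence the probability is at most $q^{-(j-1)}$.

It follows that $\mathbf A$ fails to be isolated with probability at most
\[\sum_{j=2}^{u}\binom tj N_j\,q^{-(j-1)}.\]
By \eqref{eqn:q}, the term with $j=u$ is at most $1/4$. For $2\le j\le u-1$, let $d=\min\{j-1,u-j\}$. Then $\binom tj\le t^{d+1}$, and Lemma~\ref{lem:convex} and \eqref{eqn:q} give $N_jq^{-(j-1)}\le e^{-ad/6}$. Each value of $d$ occurs at most twice. By \eqref{eqn:range}, these terms add up to at most
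\[2t\sum_{d\ge1}\big(te^{-a/6}\big)^d\le4t^2e^{-a/6}\le4e^{-a/15}<\frac14.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
If $a<50$, then $\binom{ta}{a}\le t^{2a}\le t^{15\sqrt a}$, and the bound $g(t,a)\ge1$ suffices. If $a\ge50$ and $t>e^{a/20}$, then Theorem~\ref{thm:explicit} and $\binom{ta}{a}\le(et)^a$ give
\[g(t,a)\Big/\binom{ta}{a}\ge t^{-3}(ea)^{-a}\ge t^{-3-20(1+\log a)}\ge t^{-O(\sqrt a)}.\]
We may therefore assume \eqref{eqn:range}.

Take $S$ from Lemma~\ref{lem:behrend}. Choose $c_1,\dots,c_u\in\Z_q$ uniformly at random, independently of each other and of $w$. For $A\subseteq X$, define
\[h_i(A)=c_i+w(A)\quad(i\in[u]),\qquad h_t(A)=c_1+\dots+c_u+w(X\setminus A).\]
Every equipartition $\mathbf A$ satisfies
\begin{equation}\label{eqn:hash}
h_1(A_1)+\dots+h_u(A_u)=h_t(A_t).
\end{equation}
Say that $\mathbf A$ has \emph{label} $\sigma\in S$ if $h_i(A_i)=\sigma$ in $\Z_q$ for all $i\in[u]$. In that case $h_t(A_t)=u\sigma$. Keep those equipartitions that are isolated and have a label.

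We claim that the kept equipartitions form an induced system. Let $\mathbf A^1,\dots,\mathbf A^t$ be kept, with labels $\sigma_1,\dots,\sigma_t$, and suppose that $\mathbf B=(A_1^1,\dots,A_t^t)$ is an equipartition. Applying \eqref{eqn:hash} to $\mathbf B$ gives
\[\sigma_1+\dots+\sigma_u\equiv u\sigma_t\pmod q.\]
Both sides lie in $[0,q)$, so they are equal as integers, and all the labels have a common value $\sigma$. Fix $\ell\in[t]$. For every $i\in[u]$ we have $w(B_i)=\sigma-c_i=w(A_i^\ell)$, and subtracting from $w(X)$ gives $w(B_t)=w(A_t^\ell)$ as well. Moreover, $B_\ell=A_\ell^\ell$. As $\mathbf A^\ell$ is isolated, it equals $\mathbf B$. Thus $\mathbf A^1=\dots=\mathbf A^t$, which proves the claim.

Whether an equipartition is isolated depends only on $w$. For every fixed $w$, it has a label with probability $|S|q^{-u}$. By Lemma~\ref{lem:isolated} and \eqref{eqn:q}, the expected number of kept equipartitions is at least
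\[\frac{N_t|S|}{2q^u}\ge\frac{|S|}{q}\cdot\frac{N_t}{8etN_u}=\frac{|S|}{q}\cdot\frac1{8et}\binom{ta}{a}\ge t^{-O(\sqrt a)}\binom{ta}{a}.\]
Some choice of $w$ and $c_1,\dots,c_u$ keeps at least this many.
\end{proof}

\section{Proof of Theorem \ref{thm:count}}\label{sec:count}

As in the argument of Nagy and Patk\'os~\cite{NP}, we show that a maximal family is determined by data on a bounded set of points. Here that set is a kernel.

\begin{proof}[Proof of Theorem \ref{thm:count}]
Put $f=f(k,t,s)$, $a=\lfloor(k-s)/(t-1)\rfloor$ and $\ell=s-1+g(t,a-1)$.

Let $\cF\subseteq\binom{[n]}{k}$ be a maximal $t$-wise $s$-intersecting family, and let $Y\subseteq[n]$ be a kernel of size $f$. If a $k$-set meets $Y$ in the same set as some member of $\cF$, then adding it to $\cF$ preserves the intersection property, so it already belongs to $\cF$. Hence $\cF$ is determined by $Y$ and $\{F\cap Y:F\in\cF\}$, and
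\[M(n,k,t,s)\le 2^{2^f}\binom nf.\]

For the lower bound, take the family and the set $Q$ from Lemma~\ref{lem:lower}. Enlarge each member to size $k$ by new points that lie in no other member. This does not change any intersection of $t$ distinct members, so every kernel still contains $Q$. For each $L\in\binom{[n]}{\ell}$, embed the enlarged family in $[n]$ so that $Q$ is mapped to $L$, and extend it to a maximal family $\cF_L$. Every kernel of $\cF_L$ contains $L$. Since each maximal family has a kernel of size $f$, it equals $\cF_L$ for at most $2^f$ sets $L$. Therefore
\[M(n,k,t,s)\ge2^{-f}\binom n\ell.\]

For large $n$, the ratio $\log M(n,k,t,s)/\log n$ thus lies between $\ell-1/2$ and $f+1/2$. By \eqref{eqn:glower} and Corollary~\ref{cor:rate}, the positive integers $\ell-s+1$ and $f-s+1$ are both of the form $\gamma_t^{\,k-s+O(\sqrt{k-s})}$. The theorem follows.
\end{proof}

\end{document}
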